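\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,stmaryrd,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{thmIntro}{Theorem}[section]

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fx}{\mathfrak x}
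\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\rbar}{\overline r}
\newcommand{\Mbar}{\overline M}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\bbra}[1]{\llbracket #1\rrbracket}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title[Gelfand--Kirillov dimension via Artin--Rees]{Gelfand--Kirillov dimension for $\GL_2$ via the Artin--Rees lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime, $F$ a totally real field and $v\mid p$ a place at which $F$ is unramified. Under Taylor--Wiles and genericity hypotheses, Breuil, Herzig, Hu, Morra and Schraen showed that the representation of $\GL_2(F_v)$ cut out by an irreducible Galois representation in the mod $p$ cohomology of a tower of Shimura curves has Gelfand--Kirillov dimension $[F_v:\Qp]$. We give a short proof, which uses neither these hypotheses nor patching. As in recent work of Sorgdrager, the upper bound comes from the Casimir operators. We extract it by applying the Artin--Rees lemma twice.
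\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The size of Hecke eigenspaces}

Let $p$ be an odd prime, $F$ a totally real field, and $v\mid p$ a place such that $F_v$ is unramified over $\Qp$, of degree $f$. Let $D$ be a quaternion algebra over $F$ which splits at $v$ and at exactly one infinite place, and write $X_V$ for its Shimura curve of level $V$. Given a finite field $\F$ of characteristic $p$, a continuous absolutely irreducible $\rbar:G_F\to\GL_2(\F)$ and a compact open subgroup $V^v$ of $(D\otimes_F\mathbb A_F^{\infty,v})^\times$, one obtains an admissible smooth representation of $\GL_2(F_v)$:
\begin{equation}\label{eq:pi}
\pi:=\varinjlim_{V_v}\Hom_{G_F}\big(\rbar,H^1_{\text{\rm \'et}}(X_{V^vV_v}\times_F\overline F,\F)\big).
\end{equation}
Its Gelfand--Kirillov dimension $\dim_{\GL_2(F_v)}(\pi)$ is the integer $d$ for which the invariants under the $n$-th principal congruence subgroup have dimension of the order of $p^{nd}$. By \cite{GN}, this number governs the flatness of completed homology over the Hecke algebra.

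Breuil, Herzig, Hu, Morra and Schraen \cite[Thm.~1.1]{BHHMS} proved that $d=f$ when $\rbar$ is semisimple and very generic at $v$ (which forces $p>23$), satisfies the Taylor--Wiles hypothesis, and is subject, together with $V^v$, to conditions at the other places. Their proof combines patching with explicit potentially crystalline deformation rings and a fine study of representations of $\GL_2(\cO_{F_v})$. The non-semisimple case is in \cite{HW,Wang}, and inner forms are treated in \cite{DL}.

A second approach starts from the theorem of Dospinescu, Pa\v{s}k\=unas and Schraen that Hecke eigenspaces in completed cohomology have infinitesimal characters, which vary analytically \cite{DPS25}. They used infinitesimal characters to bound the dimension of Banach representations \cite{DPS23}, and Sorgdrager \cite{Sor} found the sharp bound for $\GL_2$. In his thesis \cite[Thm.~5.3.1]{Thesis} he extended it to mod $p$ eigenspaces, with $F_v$ arbitrary. Zhao \cite{Zhao} then gave a local proof of the matching lower bound.

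\subsection{The main theorem}

The purpose of this paper is to give a short and complete proof of the following statement, which contains \cite[Thm.~1.1]{BHHMS}.

\begin{thmIntro}[Theorem \ref{thm:main}]\label{thm:intro}
Let $\rbar$ be absolutely irreducible and let $V^v$ be arbitrary. If $\pi\ne0$, then $\dim_{\GL_2(F_v)}(\pi)=f$. The same holds for the analogue of $\pi$ when $D$ is totally definite.
\end{thmIntro}

In view of \cite{Thesis,Zhao} the statement is not new. Our contribution is the proof.

\subsection{The proof}

Let $H$ be the first congruence subgroup of $\PGL_2(F_v)$. Completed homology is a finite free module $M$ over the Iwasawa algebra of $H$. Up to multiplicity, the dual of $\pi$ is $\Mbar=M/(p,x_1,\dots,x_\nu)M$, where the $x_i$ lie in the Hecke algebra. As in \cite{BHHMS}, we bound the dimension by finding equations for the support of a graded module $\gr\Mbar$.

Each of the $f$ Casimir operators $\Delta_j$ acts on $M$ as a power series in the $x_i$, because its eigenvalue on a classical form can be read off from the Hodge--Tate weights (Proposition \ref{prop:sen}). This is a special case of the results of \cite{DPS25}, and we reprove it by their method of interpolation. Both sides of this identity have unbounded denominators, so the whole problem is to reduce it modulo $p$. We do this with one elementary lemma on clearing denominators (Lemma \ref{lem:AR}). A first application enlarges $M$ to a lattice $M'$ on which the power series is bounded and which still maps onto $\Mbar$. Then $p^m\Delta_j$ is divisible by $p$ for large $m$, and a second application shows that its term of lowest degree kills $\gr\Mbar$. Taking $m$ even and $m$ odd gives, for a point $(Y_j)_j\in\fsl_2(\overline\F)^f$ of the support, the equations
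\[\tr(Y_j^2)=0,\qquad \tr\big(Y_jY_{j-1}^{(p)}\big)=0,\]
where $(p)$ raises all entries to the $p$-th power. They cut out a variety of dimension at most $f$.

The idea that the Casimir operators alone yield $2f$ equations is due to Sorgdrager. In \cite{Sor} it is carried out with a $p$-valuation coming from the Iwahori subgroup, the tower of subgroups of $p^N$-th powers, and graded modules over the distribution algebras of varying radius, for which a torsion-freeness theorem extending one in \cite{ST} is proved. Here Lemma \ref{lem:AR} replaces all of this, and also handles the passage from the family to its special fibre. Thanks to the odd values of $m$, the only graded module we need is that of $\Mbar$ for the filtration by powers of the maximal ideal. (This is where we use that $F_v$ is unramified.) We know the thesis \cite{Thesis} only through the account in \cite{DLLM}, and it may well contain a counterpart of the lattice $M'$.

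For the lower bound we use neither patching, as \cite{BHHMS} does, nor the control theorems for ideals of Iwasawa algebras used in \cite{Zhao}. We reduce a single classical automorphic representation modulo $p$, an argument which is surely known to experts.

\subsection{Notation}

We put $L:=F_v$ and $q:=p^f$. Enlarging $\F$ does not affect the theorem, so we assume that $L$ embeds in $E:=\cO[1/p]$, where $\cO:=W(\F)$. The embeddings $\sigma_j:L\to E$, $j\in\ZZ/f\ZZ$, are numbered so that $\sigma_j\equiv\sigma_{j-1}^p\pmod p$ on $\cO_L$. Let $K_n:=1+p^n\mathrm M_2(\cO_L)$ and let $Z_1$ be the centre of $K_1$. We identify $H:=K_1/Z_1$ with $K_1\cap\SL_2(L)$ and write $H_n$ for the image of $K_n$ in $H$. Finally, $\Lambda:=\cO\bbra H$ and $\fn$ is its maximal ideal. A sum of submodules always means the set of \emph{finite} sums of their elements.

\section{Preliminaries}

We recall the classical facts on $\Lambda$ that we need, and prove the lemma on denominators.

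\subsection{Iwasawa algebras and distributions}\label{sec:iwasawa}

Fix a $\Zp$-basis $u_1,\dots,u_{3f}$ of $\fsl_2(\cO_L)$. The group $H$ is uniform, in particular torsion free, with ordered basis $(\exp(pu_i))_i$. Put $b_i:=\exp(pu_i)-1\in\Lambda$ and $b^\beta:=b_1^{\beta_1}\cdots b_{3f}^{\beta_{3f}}$. Every element of $\Lambda$ is uniquely a series $\sum_\beta\lambda_\beta b^\beta$ with $\lambda_\beta\in\cO$, and $\gr_\fn\Lambda$ is noetherian \cite[III.2.3]{Lazard}. As $\Lambda$ is complete, the Rees ring $\bigoplus_{n\in\ZZ}\fn^n$ is noetherian as well \cite[II.2.2, Prop.~1]{LvO}. Here and below, nonpositive powers of an ideal are the whole ring.

The graded ring of $\F\bbra H$ for the $\fn$-adic filtration is the commutative polynomial ring $\F[\xi_1,\dots,\xi_{3f}]$, where $\xi_i$ is the class of $b_i$ \cite[Thm.~7.24]{DDMS}. Let $\pi$ be a nonzero admissible smooth representation of $\GL_2(L)/Z_1$ over $\F$, with dual $\pi^\vee$. Then $d=\dim_{\GL_2(L)}(\pi)$ is the dimension of the support of the $\F[\xi_1,\dots,\xi_{3f}]$-module $\gr_\fn\pi^\vee$, and
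\begin{equation}\label{eq:growth}
\dim_\F\pi^{K_n}\asymp p^{nd}.
\end{equation}
See \cite[Thm.~3.21]{Ven} and \cite[Prop.~2.18]{EP} for the agreement of these descriptions with the homological definition.

Let $\cD$ be the algebra of distributions on $H$, that is, the continuous dual of the space of locally $\Qp$-analytic functions $H\to E$. By \cite[\S4]{ST}, $\cD$ consists of the series $\sum\lambda_\beta b^\beta$ with $\lambda_\beta\in E$ and $|\lambda_\beta|p^{-|\beta|/c}\to0$ for all integers $c\geq1$. It is complete for the family of submultiplicative norms $\|\sum\lambda_\beta b^\beta\|_c:=\sup|\lambda_\beta|p^{-|\beta|/c}$. For $n\geq0$ we have
\begin{equation}\label{eq:open}
\lambda\in\Lambda[1/p],\quad\|\lambda\|_c\leq p^{-n}\quad\Longrightarrow\quad\lambda\in\sum_{k\geq0}p^{-k}\fn^{n+ck}.
\end{equation}
Indeed, since $p\in\fn$ we may assume $n=0$. Then $v_p(\lambda_\beta)=-k<0$ forces $|\beta|\geq ck$, and only finitely many such $k$ occur.

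For $\kappa=(\kappa_j)_j\in\NN^f$ let $W_\kappa:=\bigotimes_j(\mathrm{Sym}^{2\kappa_j}E^2\otimes\det^{-\kappa_j})$, where $\PGL_2(L)$ acts on the $j$-th factor through $\sigma_j$. The action of $H$ on $W_\kappa$ extends to a continuous action of $\cD$.

\begin{lem}\label{lem:dense}
An element of $\cD$ which kills every $W_\kappa$ is zero.
\end{lem}

\begin{proof}
Such a distribution vanishes on the span of the matrix coefficients of the $W_\kappa$. This span is an algebra of functions on $H$, by the Clebsch--Gordan formula. Writing elements of $H\subseteq\SL_2(L)$ as $\smat abcd$, it contains $\sigma_j(a^2)$, $\sigma_j(ab)$ and $\sigma_j(ac)$, which are coefficients of the adjoint representations. Hence it contains all polynomials in the global chart
\[H\xrightarrow{\ \sim\ }\cO_L^3\cong\Zp^{3f},\qquad\smat abcd\mapsto p^{-1}(a^2-1,\,ab,\,ac).\]
Polynomials are dense in the locally analytic functions on $\Zp^{3f}$, since Mahler expansions converge in that space \cite{Amice}.
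\end{proof}

\subsection{Clearing denominators}

\begin{lem}\label{lem:AR}
Let $\fa$ be a two-sided ideal of a ring $A$ such that the Rees ring $\bigoplus_{n\in\ZZ}\fa^n$ is left noetherian. Let $N$ be a finitely generated $A$-module without $p$-torsion. Then there is an integer $c\geq1$ such that, inside $N[1/p]$,
\[N\cap\sum_{k\geq0}p^{-k}\fa^{n+ck}N=\fa^nN\qquad\text{for all }n\geq0.\]
\end{lem}

\begin{proof}
The submodule $\bigoplus_n(pN\cap\fa^nN)$ of the finitely generated module $\bigoplus_n\fa^nN$ is generated in degrees $\leq c$, for some $c\geq1$. This gives the Artin--Rees inclusion $pN\cap\fa^{n+c}N\subseteq p\fa^nN$ for all $n\geq0$. Now suppose that $z=\sum_{k=0}^rp^{-k}z_k$ lies in $N$, where $z_k\in\fa^{n+ck}N$ and $r\geq1$. Multiplying by $p^r$ shows that $z_r\in pN$. So $p^{-1}z_r\in\fa^{n+c(r-1)}N$, and it can be absorbed into $z_{r-1}$. By induction on $r$ we get $z\in\fa^nN$.
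\end{proof}

We will apply this to a polynomial ring $A$ over $\Lambda$ in finitely many central variables, with $\fa$ either the ideal generated by the variables or $\fn A$. The Rees ring is then finitely generated by central elements over $\Lambda$, respectively over the Rees ring of $\fn$. It is therefore noetherian, by Hilbert's basis theorem.

\section{Gelfand--Kirillov dimension and Casimir operators}

In this section we prove Theorem \ref{thm:local}, a purely local criterion for the upper bound.

\subsection{The Casimir operators and their leading terms}

As $p$ is odd and $L$ is unramified, the pairing $\mathrm{Tr}_{L/\Qp}\tr(uu')$ on $\fsl_2(\cO_L)$ is perfect. Let $(u_i^*)$ be the basis dual to $(u_i)$. For $j\in\ZZ/f\ZZ$ put
\[\mu^{(j)}_{ii'}:=\sigma_j\big(\tr(u_i^*u_{i'}^*)\big)\in\cO,\qquad
\Delta_j:=\sum_{i,i'}\mu^{(j)}_{ii'}\log(1+b_i)\log(1+b_{i'})\in\cD.\]

\begin{lem}\label{lem:eigen}
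The element $\Delta_j$ acts on $W_\kappa$ by the scalar $\frac{p^2}2\big((2\kappa_j+1)^2-1\big)$.
\end{lem}

\begin{proof}
The element $\log(1+b_i)$ acts as $pu_i$. The decomposition $\fsl_2(L)\otimes_{\Qp}E=\bigoplus_j\fsl_2(E)$ is orthogonal, and the pairing is the trace form on each summand. The tensor $\sum\mu^{(j)}_{ii'}u_i\otimes u_{i'}$ does not depend on the choice of an $E$-basis $(u_i)$ of this space. In the standard basis it reads $e^+\otimes e^-+e^-\otimes e^++\frac12h\otimes h$, where $(e^+,h,e^-)$ is the $\fsl_2$-triple of the $j$-th summand. Finally, $e^+e^-+e^-e^++\frac12h^2$ acts on $\mathrm{Sym}^nE^2$ by $\frac12((n+1)^2-1)$.
\end{proof}

In $\cD$, the element $\Delta_j$ is the limit as $B\to\infty$ of
\[\Delta_j^{\leq B}:=\sum_{i,i'}\mu^{(j)}_{ii'}\sum_{1\leq s,t\leq B}\frac{(-1)^{s+t}}{st}\,b_i^sb_{i'}^t\in\Lambda[1/p].\]
For $m\geq0$ define
\[d(m):=p^{\lfloor m/2\rfloor}+p^{\lceil m/2\rceil},\qquad
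P_{j,m}:=\sum_{i,i'}\mu^{(j)}_{ii'}\sum_{(s,t)}b_i^sb_{i'}^t\in\fn^{d(m)},\]
where $(s,t)$ runs over the one or two pairs with $\{s,t\}=\{p^{\lfloor m/2\rfloor},p^{\lceil m/2\rceil}\}$. Let $\overline P_{j,m}\in\F[\xi_1,\dots,\xi_{3f}]$ be the class of $P_{j,m}$ in degree $d(m)$.

\begin{lem}\label{lem:expand}
If $p^{\lfloor m/2\rfloor}>c\geq1$ and $B\geq p^m$, then
\[p^m\Delta_j^{\leq B}-P_{j,m}\in p\Lambda+\sum_{k\geq0}p^{-k}\fn^{d(m)+1+ck}.\]
\end{lem}

\begin{proof}
The terms of $p^m\Delta_j^{\leq B}$ with $v_p(st)<m$ lie in $p\Lambda$. A term with $v_p(st)=m+k$, $k\geq0$, lies in $p^{-k}\fn^{s+t}$, and
\[s+t\geq p^{v_p(s)}+p^{v_p(t)}\geq d(m+k).\]
For $k=0$, equality holds exactly for the terms that make up $P_{j,m}$. For $k\geq1$ we have $d(m+k)\geq d(m)+1+ck$, because $d(l+1)-d(l)=(p-1)p^{\lfloor l/2\rfloor}>c$ for all $l\geq m$.
\end{proof}

\begin{lem}\label{lem:variety}
For every $n\geq0$, the common zero locus in $\overline\F^{3f}$ of the $2f$ polynomials $\overline P_{j,2n}$ and $\overline P_{j,2n+1}$ has dimension at most $f$.
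\end{lem}

\begin{proof}
For $\xi\in\overline\F^{3f}$ put $Y_j:=\sum_i\xi_i^{p^n}\sigma_j(u_i^*)\in\fsl_2(\overline\F)$. The map $\xi\mapsto(Y_j)_j$ is a power of Frobenius followed by a linear isomorphism onto $\fsl_2(\overline\F)^f$, so it preserves dimensions. Since $Y_{j-1}^{(p)}=\sum_i\xi_i^{p^{n+1}}\sigma_j(u_i^*)$, we have
\[\overline P_{j,2n}(\xi)=\tr(Y_j^2),\qquad\overline P_{j,2n+1}(\xi)=2\tr\big(Y_jY_{j-1}^{(p)}\big).\]
Suppose that all of these vanish. Then each $Y_j$ is nilpotent. If it is nonzero, it is determined up to a scalar by its kernel $\ell_j\in\mathbb P^1(\overline\F)$. Two nonzero nilpotent matrices $Y,Y'$ with $\tr(YY')=0$ have the same kernel, as one sees by taking $Y=\smat0100$. So $\ell_j=\ell_{j-1}^{(p)}$ whenever $Y_{j-1}$ and $Y_j$ are both nonzero.

Now fix the set $J$ of those $j$ with $Y_j\neq0$. If $J=\ZZ/f\ZZ$, then all $\ell_j$ lie in the finite set $\mathbb P^1(\F_q)$, and only $f$ scalars remain. Otherwise all the lines are determined by the $\ell_j$ with $j\in J$ and $j-1\notin J$. There are at most $f-|J|$ of those, and $|J|$ scalars.
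\end{proof}

\subsection{The criterion}\label{sec:criterion}

Let $M$ be a finite free $\Lambda$-module with commuting $\Lambda$-linear endomorphisms $x_1,\dots,x_\nu$ which are nilpotent on $M/\fn M$. Let $\fx$ be the ideal of $\Lambda[x]=\Lambda[x_1,\dots,x_\nu]$ generated by the variables, so that $\fx^lM\subseteq\fn M$ for some $l\geq1$. A basis of $M$ defines norms $\|\cdot\|_c$ on $\cD\otimes_\Lambda M$, and $\|x^\alpha e\|_c\leq p^{-\lfloor|\alpha|/l\rfloor/c}$ for $e\in M$.

We call $\delta=\sum_\alpha a_\alpha x^\alpha\in E\bbra{x_1,\dots,x_\nu}$ \emph{analytic} if it converges on the open unit polydisc, that is, if $v_p(a_\alpha)+\varepsilon|\alpha|\to\infty$ for every $\varepsilon>0$. In that case $\delta e:=\sum a_\alpha x^\alpha e$ converges in $\cD\otimes_\Lambda M$ for all $e\in M$.

\begin{thm}\label{thm:local}
Assume that for each $j$ there is an analytic series $\delta_j$ such that $\Delta_je=\delta_je$ for all $e\in M$. Put $\Mbar:=M/(p,\fx)M$. Then the support of $\gr_\fn\Mbar$ has dimension at most $f$.
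\end{thm}

\begin{proof}
The module $\gr_\fn\Mbar$ is generated in degree $0$ over a commutative ring. By Lemma \ref{lem:variety} it is thus enough to show that, for each $j$ and all large $m$,
\begin{equation}\label{eq:goal}
P_{j,m}\Mbar\subseteq\fn^{d(m)+1}\Mbar.
\end{equation}
Fix $j$, write $\delta_j=\sum a_\alpha x^\alpha$, and put $\delta_j^{\leq B}:=\sum_{|\alpha|\leq B}a_\alpha x^\alpha$.

\emph{Step 1: the denominators of $\delta_j$.} Let $c_0$ be given by Lemma \ref{lem:AR} for the $\Lambda[x]$-module $M$ and the ideal $\fx$. Inside $M[1/p]$ put
\[N:=\fx M+\sum_{k\geq1}p^{-k}\fx^{(c_0+1)k}M,\qquad M':=M+N=\sum_{k\geq0}p^{-k}\fx^{(c_0+1)k}M.\]
We have $N\subseteq\sum_{k\geq0}p^{-k}\fx^{1+c_0k}M$, so the lemma gives $M\cap N=\fx M$, that is, $M'/N=M/\fx M$. Hence the projection $M\to\Mbar$ extends to a $\Lambda$-linear map $\mathrm{pr}:M'\to\Mbar$. Moreover $x^\alpha M\subseteq p^{\lfloor|\alpha|/(c_0+1)\rfloor}M'$. As $\delta_j$ is analytic, it follows that for all large $m$
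\begin{equation}\label{eq:bounded}
p^m\delta_j^{\leq B}M\subseteq pM'\qquad\text{for every }B.
\end{equation}

\emph{Step 2: the denominators of $\Delta_j$.} The module $M'$ has no $p$-torsion and is finitely generated over the polynomial ring $A:=\Lambda[y_\alpha:|\alpha|=c_0+1]$, where $y_\alpha$ acts as $x^\alpha/p$. Let $c$ be given by Lemma \ref{lem:AR} for $M'$ and the ideal $\fn A$. Take any $m$ satisfying \eqref{eq:bounded} and $p^{\lfloor m/2\rfloor}>c$, and put
\[U:=\sum_{k\geq0}p^{-k}\fn^{d(m)+1+ck}M',\qquad\text{so that}\qquad M'\cap U=\fn^{d(m)+1}M'.\]
For $e\in M$ and $B\geq p^m$ write
\[P_{j,m}e=\big(P_{j,m}-p^m\Delta_j^{\leq B}\big)e+p^m\big(\Delta_j^{\leq B}-\delta_j^{\leq B}\big)e+p^m\delta_j^{\leq B}e.\]
The first term lies in $pM'+U$ by Lemma \ref{lem:expand}, and the third lies in $pM'$ by \eqref{eq:bounded}. The second is an element of $M[1/p]$ which, by hypothesis, tends to $0$ in $\cD\otimes_\Lambda M$ as $B\to\infty$. By \eqref{eq:open} it lies in $U$ for large $B$. Therefore
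\[P_{j,m}e\in M'\cap(pM'+U)=pM'+\fn^{d(m)+1}M'.\]
Applying $\mathrm{pr}$ gives \eqref{eq:goal}.
\end{proof}

\section{Global applications}

We check that completed homology satisfies the criterion, and deduce Theorem \ref{thm:intro}.

\subsection{Setup}\label{sec:setup}

From now on $D$ is split at $v$ and at no more than one infinite place. In the indefinite case we put $i:=1$ and view $X_V$ as the Riemann surface $D^\times\backslash\big((\mathbb C\setminus\mathbb R)\times(D\otimes_F\mathbb A_F^\infty)^\times\big)/V$. (If $D=\mathrm M_2(\mathbb Q)$ this omits the cusps. Their contribution to cohomology is Eisenstein, so this changes neither $\pi$ nor the localizations below.) In the definite case we put $i:=0$ and $X_V:=D^\times\backslash(D\otimes_F\mathbb A_F^\infty)^\times/V$. In both cases the groups $H^*(X_V,\cO)$ are finite free over $\cO$.

Let $S$ be a finite set of places, containing those above $p$ and $\infty$, outside which $D$ and $\rbar$ are unramified and $V^v$ is maximal. Let $\TT:=\cO[T_w,S_w^{\pm1}:w\notin S]$ be the abstract Hecke algebra. With the conventions of \cite[\S4]{BDJ}, which are also those of \cite{BHHMS}, the maximal ideal attached to $\rbar$ is
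\[\fm:=\big(p,\ T_w-S_w\tr\rbar(\Frob_w),\ \mathrm{Norm}(w)-S_w\det\rbar(\Frob_w)\ :\ w\notin S\big).\]
Put $\pi':=\varinjlim_{V_v}H^i(X_{V^vV_v},\F)[\fm]$. In the definite case $\pi$ is by definition $\pi'$. We use the following standard results.

\begin{enumerate}[(a)]
\item\label{it:eis} Since $\rbar$ is absolutely irreducible, $H^n(X_V,\F)_\fm=0$ for $n\neq i$. In the indefinite case the evaluation map is an isomorphism $\rbar\otimes_\F\pi\cong\pi'$, by the Eichler--Shimura relation and \cite{BLR}. See \cite[\S4]{BDJ}.

\item\label{it:aut} Let $V=V^vV_v$ with $V_v\subseteq K_1$. The $\TT$-module $H^i(X_V,W_\kappa)_\fm\otimes_E\overline{\mathbb Q}_p$ is $\bigoplus_\Pi((\Pi^\infty)^V)^{\oplus2^i}$, for a set of automorphic representations $\Pi$ of $D^\times$ which does not depend on $V_v$. They correspond by \cite{JL} to cuspidal Hilbert eigenforms, of weight $2\kappa_j+2$ at $\sigma_j$ and $2$ at the other embeddings of $F$. In particular $\TT$ acts semisimply and $\Pi_v$ is infinite-dimensional.

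\item\label{it:gal} For each such $\Pi$ there is a lift $r_\Pi$ of $\rbar$, unramified outside $S$, such that the trace and determinant of $r_\Pi(\Frob_w)$ are the eigenvalues of $S_w^{-1}T_w$ and $\mathrm{Norm}(w)S_w^{-1}$ on $\Pi$ \cite{Car86,Taylor}. Its restriction to $G_L$ is Hodge--Tate, and the two weights at $\sigma_j$ differ by $2\kappa_j+1$ \cite[Thm.~1]{Skinner}.

\item\label{it:def} The universal ring $R$ of deformations of $\rbar$ unramified outside $S$ is a quotient of some $\cO\bbra{x_1,\dots,x_\nu}$, and is topologically generated by the traces $t_w$ of the $\Frob_w$, $w\notin S$. It surjects onto the image of $\TT$ in $\End(H^i(X_V,\cO)_\fm)$, with $t_w\mapsto S_w^{-1}T_w$. This follows from \ref{it:aut}, \ref{it:gal} and \cite{Car94}.

\item\label{it:sen} Given a continuous rank two representation of $G_L$ over a rigid analytic space $\mathfrak X$ over $E$, there are monic quadratic polynomials $Q_j\in\cO(\mathfrak X)[T]$ whose roots at each point are the Hodge--Tate--Sen weights at $\sigma_j$ \cite{Sen}, \cite[\S4.1]{BC}.
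\end{enumerate}

By \ref{it:eis}, $\pi$ and $\pi'$ have the same Gelfand--Kirillov dimension, so we work with $\pi'$. The centre $(\mathbb A_F^\infty)^\times$ acts on each $X_V$ through a finite class group, which is generated by the operators $S_w$. Hence $\pi'$ has a central character, and the pro-$p$ group $Z_1$ acts trivially on it.

\subsection{Completed homology}

Put $X_n:=X_{V^vZ_1K_n}$ and
\[M:=\varprojlim_n\Hom_\cO\big(H^i(X_n,\cO)_\fm,\cO\big).\]
This is a compact $\Lambda$-module. By \ref{it:def} it has a commuting continuous action of $R$, and hence of $x_1,\dots,x_\nu$. The next lemma is well known.

\begin{lem}\label{lem:free}
The $\Lambda$-module $M$ is finite free and $M/(p,\fx)M\cong(\pi')^\vee$. Moreover $(\pi')^{K_n}=H^i(X_n,\F)[\fm]$, and $\Hom_\Lambda(M,W_\kappa)\cong H^i(X_1,W_\kappa)_\fm$ as $\TT$-modules.
\end{lem}

\begin{proof}
Suppose that $\gamma\in D^\times$ lies in a conjugate of $V^vK_1$ and, if $i=1$, fixes a point of $\mathbb C\setminus\mathbb R$. Then $\gamma$ has finite order modulo $F^\times$. Its image in $\PGL_2(L)$ lies in a conjugate of the torsion-free group $H$, so $\gamma\in F^\times$. It follows that $X_n\to X_1$ is an unramified Galois covering with group $H/H_n$, and that $X_{V^vK_n}\to X_n$ is one whose group is a quotient of $Z_1$.

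We apply the Hochschild--Serre spectral sequence to these coverings, using \ref{it:eis}. As $Z_1$ acts trivially on $\pi'$, we find $(\pi')^{K_n}=H^i(X_n,\F)[\fm]$. By \ref{it:def} this is the subspace of $H^i(X_n,\F)_\fm$ killed by $x_1,\dots,x_\nu$, so $\pi'$ is dual to $M/(p,\fx)M$. We also find, for every finite $\cO$-module $N$ with a smooth action of $H$,
\[H^i(X_1,N)_\fm=\varinjlim_n\big(H^i(X_n,\cO)_\fm\otimes_\cO N\big)^H=\Hom^{\rm cont}_\Lambda(M,N).\]
Since $H$ is pro-$p$, such an $N$ is a successive extension of copies of $\F$. So by \ref{it:eis} the left side is exact in $N$. Thus $M$ is projective, hence free over the local ring $\Lambda$, of finite rank $\dim_\F H^i(X_1,\F)_\fm$. For the last assertion, take the limit over the finite quotients $N$ of an $H$-stable lattice in $W_\kappa$ and invert $p$.
\end{proof}

The elements $x_1,\dots,x_\nu$ are nilpotent on the finite $R$-module $M/\fn M$, so we are in the situation of \S\ref{sec:criterion}.

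\begin{prop}[cf.\ \cite{DPS25}]\label{prop:sen}
For each $j$ there is an analytic series $\delta_j$ such that $\Delta_je=\delta_je$ for all $e\in M$.
\end{prop}

\begin{proof}
Apply \ref{it:sen} to the universal deformation over $\mathfrak X:=(\operatorname{Spf}R)^{\rm rig}$. This is a closed analytic subspace of the open unit polydisc with coordinates $x_1,\dots,x_\nu$. The polydisc is a Stein space, so by Kiehl's Theorem B \cite{Kiehl} the function $\frac{p^2}2(\operatorname{disc}Q_j-1)$ on $\mathfrak X$ is the restriction of an analytic series $\delta_j$.

Let $e\in M$ and $z:=\Delta_je-\delta_je\in\cD\otimes_\Lambda M$. Let $E'/E$ be finite and let $\theta\in\Hom_\Lambda(M,W_\kappa\otimes_EE')$ be an eigenvector for $\TT$. By Lemma \ref{lem:free} and \ref{it:aut}, its eigenvalues are those of some $\Pi$. Since the $t_w$ generate $R$ topologically, $R$ acts on $\theta$ through the point $y\in\mathfrak X$ defined by $r_\Pi$. Extend $\theta$ to a continuous $\cD$-linear map on $\cD\otimes_\Lambda M$. By \ref{it:gal} and Lemma \ref{lem:eigen},
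\[\theta(\delta_je)=\delta_j(y)\,\theta(e)=\tfrac{p^2}2\big((2\kappa_j+1)^2-1\big)\,\theta(e)=\theta(\Delta_je).\]
So $\theta(z)=0$. As $\TT$ acts semisimply, this holds for all $\theta\in\Hom_\Lambda(M,W_\kappa)$ and all $\kappa$. In other words, the coordinates of $z$ in a basis of $M$ kill every $W_\kappa$. By Lemma \ref{lem:dense}, $z=0$.
\end{proof}

\subsection{The dimension of the eigenspace}

\begin{thm}\label{thm:main}
If $\pi\neq0$, then $\dim_{\GL_2(F_v)}(\pi)=f$.
\end{thm}

\begin{proof}
Lemma \ref{lem:free}, Proposition \ref{prop:sen} and Theorem \ref{thm:local} show that $\pi'$ has dimension at most $f$.

For the lower bound, note that $H^i(X_1,\F)[\fm]=(\pi')^{K_1}$ is nonzero, because $K_1$ is pro-$p$. So the free $\cO$-module $H^i(X_1,\cO)_\fm$ is nonzero, and some $\Pi$ as in \ref{it:aut}, with $\kappa=0$, contributes to it. In particular $Z_1$ acts trivially on $\Pi_v$. Let $\cO'$ be the ring of integers of a finite extension of $E$ containing the Hecke eigenvalues of $\Pi$, and let $\F'$ be its residue field. The corresponding eigenspace in $H^i(X_n,\cO')_\fm$ is a saturated $\cO'$-submodule of rank at least $\dim\Pi_v^{K_n}$. Its reduction therefore embeds in $H^i(X_n,\F)[\fm]\otimes_\F\F'$, and so
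\[\dim_\F(\pi')^{K_n}\geq\dim\Pi_v^{K_n}.\]

Let $\psi$ be an additive character of $L$ of conductor $\cO_L$. The Kirillov model of $\Pi_v$ contains all locally constant functions $\phi$ on $L^\times$ with compact support, and $\smat ab01$ acts on them by $\phi(x)\mapsto\psi(bx)\phi(ax)$ \cite[\S2]{JL}. The characteristic function of $\cO_L^\times$ is fixed by some $K_{n_0}$. For $n\geq1$, its translate by $\smat{p^n}001$ is the characteristic function of $p^{-n}\cO_L^\times$, which is thus fixed by $K_{n_0+n}$. So are the further translates by $\smat1b01$ for $b\in\cO_L$, since these matrices normalize $K_{n_0+n}$. These translates span the space of all functions on $p^{-n}\cO_L^\times$ that are invariant under addition of $\cO_L$. Hence
\[\dim_\F(\pi')^{K_{n_0+n}}\geq q^n-q^{n-1}\qquad\text{for all }n\geq1,\]
and by \eqref{eq:growth} the dimension of $\pi'$ is at least $f$.
\end{proof}

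\end{document}
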